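\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}

\title{A stabilized finite element method without shock capturing for convex conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orthogonal subscale approximation of a one-dimensional scalar conservation law with uniformly convex flux is analyzed, for continuous and discontinuous elements of any degree. No limiter and no shock-capturing viscosity are used. For finite element methods of this kind, convergence to a discontinuous entropy solution has been known only under an unproved boundedness or compactness hypothesis, and without a rate. The orthogonal projection removes the time derivative from the stabilizing term. As a result, the scheme has an exact balance for the square entropy, and the dissipation in this balance controls the whole residual. Combining these facts with a Cole--Hopf weight, we prove that for every bounded initial datum the discrete solution is bounded uniformly in the mesh size $h$ and in time. At every positive time, the error is $O(h|\log h|)$ for the primitive in the maximum norm and $O(h^{1/2}|\log h|)$ for the solution in $L^2$. Both rates are optimal up to the logarithm. The results cover the classical piecewise linear discontinuous Galerkin method for Burgers' equation without limiter. For quadratic elements, an example shows that the estimates fail if the subscale term is omitted.
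\end{abstract}

\end{frontmatter}

\section{Introduction}

Stabilized finite element methods and discontinuous Galerkin (DG) methods are standard tools for nonlinear hyperbolic problems. Their accuracy for smooth solutions is well understood. Once shocks have formed, however, the available convergence proofs rely on a limiter or on an additional nonlinear viscosity. Whether the underlying high order method converges by itself is a question that goes back to the 1980s.

The problem considered in this paper is to find the entropy solution of
\begin{equation}\label{cl}
\dt u+\dx f(u)=0\quad\text{in }\T\times(0,\infty),\qquad u(\cdot,0)=u_0\in L^\infty(\T),
\end{equation}
where $\T=\R/\mathbb Z$ and $f$ is uniformly convex. The main example is Burgers' equation, $f(u)=u^2/2$. Given a space $V_h$ of continuous finite elements, the Galerkin method reads
\[
(\dt u_h+\dx f(u_h),w)=0\qquad\forall w\in V_h .
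\]
It conserves the $L^2$ norm, whereas shocks dissipate it, so some stabilization is necessary.

Johnson and Szepessy \cite{JS} proved that the streamline diffusion method converges for Burgers' equation \emph{provided} that the discrete solutions are uniformly bounded. Unconditional results were then obtained by adding a shock-capturing viscosity \cite{JSH,JJS,Bur}. For such methods Cockburn and Gremaud \cite{CG} proved $L^1$ rates of $h^{1/8}$ (streamline diffusion) and $h^{1/4}$ (DG), also in several dimensions. For DG methods, compactness can alternatively be enforced by limiters \cite{CS}. The cell entropy inequality of Jiang and Shu \cite{JiS} needs no limiter, but it identifies the limit only once compactness is known. Boundedness is also assumed in Tadmor's analysis of vanishing hyperviscosity \cite{Tad}. The classical error estimates require either all Kruzhkov entropies \cite{Kuz} or a one-sided Lipschitz bound on the approximation \cite{NT}, and neither is available for the methods studied here.

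Our aim is to remove the boundedness hypothesis and to find the rate of convergence, for a method based on subgrid scales. Stabilizing with a projection $\tilde P$ of the residual leads to
\begin{equation}\label{generic}
(\dt u_h+\dx f(u_h),w)+\tau\big(\tilde P(\dt u_h+\dx f(u_h)),\tilde P(f'(u_h)\dx w)\big)=0 .
\end{equation}
If $\tilde P$ is the identity, the choice $w=u_h$ produces the term $\tau(\dt u_h,\dx f(u_h))$, which has no sign. T\"urk, Boffi and Codina \cite{TBC} met a similar obstruction for the Stokes eigenproblem, where the residual contains $\lambda_hu_h$ and makes the discrete problem quadratic in $\lambda_h$. They removed it by taking $\tilde P=P^\perp$, the projection orthogonal to $V_h$. We use the same idea, with $\dt u_h$ in the place of $\lambda_hu_h$. The resulting scheme is Codina's method of orthogonal subscales \cite{Cod}, which has been used for Burgers' equation in \cite{BBC}. What is new here is its analysis in the presence of shocks.

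We prove that, for every degree and every bounded $u_0$,
\[
\sup_{h,\,t}\|u_h(t)\|_\infty<\infty,\qquad
\sup_{x,y}\Big|\int_x^y(u_h-u)(\cdot,t)\Big|\le Ch\log\Big(2+\frac th\Big),
\]
\[
\|u_h(t)-u(t)\|_{L^2}\le C\Big(\frac ht\Big)^{1/2}\log\frac{2+t}{h}.
\]
To our knowledge, these are the first uniform bound and the first error estimates past shock formation for a high order finite element method that uses neither a limiter nor shock capturing.

The scheme dissipates a single entropy. That one entropy characterizes the solution of a convex problem is due to Panov \cite{Pan}. De Lellis, Otto and Westdickenberg \cite{DOW} gave a proof that tests the entropy inequality with a function of the primitive of $u$ and uses Tartar's quartic inequality \cite{Tar}. Their result was applied to a fourth order regularization in \cite{GO}. Our proof can be read as a quantitative version of their argument. It also uses the relative entropy method \cite{Daf}, the exponential weight of Hopf's formula \cite{Hop}, and superapproximation \cite{NS,JS}. The main new step is a Riccati inequality for the weighted relative entropy of the discrete solution (Lemma~\ref{ric}).

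\section{Problem statements}

\subsection{Preliminaries}

Functions on $\T$ are identified with their periodic extensions. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\T)$. The mesh has nodes $x_i$ and cells $K$ with lengths between $\vartheta h$ and $h\le1$, and it is extended periodically to $\R$. The maximum norm and the $L^2$ norm on $K$ are $|\cdot|_K$ and $\|\cdot\|_K$. One-sided values at $x_i$ are $w_i^\pm$, and $[w]_i=w_i^+-w_i^-$. Derivatives of piecewise smooth functions are taken cell by cell.

The space $V_h$ consists of the periodic piecewise polynomials of degree at most $k$, where $k\ge1$. They are either all continuous or free to jump, and the two cases are treated together. The $L^2$ projection onto $V_h$ is $P$, and $P^\perp=I-P$.

Let $I_h$ be cellwise Lagrange interpolation at $k+1$ equispaced points, including both endpoints. It preserves one-sided nodal values, and hence continuity. If $w$ and $\Phi$ are Lipschitz on $K$ and $y$ is a polynomial of degree at most $k$, then
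\begin{align}
|w-I_hw|_K+h|\dx(w-I_hw)|_K&\lesssim h|\dx w|_K,\label{I1}\\
|\Phi y-I_h(\Phi y)|_K+h|\dx(\Phi y-I_h(\Phi y))|_K&\lesssim h|\dx\Phi|_K|y|_K.\label{I2}
\end{align}
The first bound follows by scaling. The second follows by applying the first to $(\Phi-c)y$, with $c$ a value of $\Phi$ on $K$. We use inverse inequalities for polynomials without comment. Unless stated otherwise, the constants in $\lesssim$ and the constants $C$ depend only on $f$, $k$, $\vartheta$ and the parameters $c_2,c_\tau$ introduced below.

\subsection{The continuous problem}

We assume that $f\in C^2(\R)$ and $0<c_0\le f''\le c_1$. Let $f^*$ be the Legendre transform of $f$. For a Lipschitz function $W$ on $\R$, put $S_0W=W$ and
\[
(S_tW)(x)=\min_{y\in\R}\Big\{W(y)+tf^*\Big(\frac{x-y}t\Big)\Big\},\qquad t>0 .
\]
We use the following classical facts \cite[Sections 3.3 and 3.4]{Ev}, \cite[Chapter XI]{Daf}.

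The maps $S_t$ form a semigroup. They are nonexpansive in the maximum norm and do not increase Lipschitz constants. If $W$ has Lipschitz constant $M$, then
\begin{equation}\label{short}
\|S_tW-W\|_\infty\le t\max_{|p|\le M}|f(p)| .
\end{equation}
Wherever $S_tW$ is differentiable, $\dx S_tW=(f^*)'((x-y)/t)$, with $y$ a minimizer. If $U_0$ is a primitive of $u_0$ and $U(t)=S_tU_0$, then $u=\dx U$ is the entropy solution of \eqref{cl}. It satisfies $\|u(t)\|_\infty\le\|u_0\|_\infty$ and Oleinik's bound $\dx u\le1/(c_0t)$. In particular, the total variation of $u(t)$ on $\T$ is at most $2/(c_0t)$.

\subsection{The stabilized finite element problem}

The method is as follows: find $u_h(t)\in V_h$ such that $u_h(0)=Pu_0$ and, for all $w\in V_h$,
\begin{equation}\label{scheme}
(\dt u_h,w)-(f(u_h),\dx w)-\sum_i\hat f_i[w]_i
+\tau\big(P^\perp\dx f(u_h),P^\perp(f'(u_h)\dx w)\big)=0 .
\end{equation}
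The stabilization parameter is
\[
\tau=\frac{c_\tau h}{1+\|f'(u_h(t))\|_\infty},
\]
where $c_\tau>0$ is any fixed constant. The numerical flux $\hat f_i=\hat f(u_{h,i}^-,u_{h,i}^+)$ plays no role for continuous elements. We assume that $\hat f$ is locally Lipschitz and that, for all $\sigma$ between $\alpha$ and $\beta$,
\begin{equation}\label{flux}
\begin{gathered}
(\beta-\alpha)\big(f(\sigma)-\hat f(\alpha,\beta)\big)\ge0,\\
|\hat f(\alpha,\beta)-f(\sigma)|\le c_2(1+|\alpha|+|\beta|)|\beta-\alpha| .
\end{gathered}
\end{equation}
The Godunov, Engquist--Osher and local Lax--Friedrichs fluxes satisfy these conditions.

Define the residual and its orthogonal part by
\[
r=\dt u_h+\dx f(u_h),\qquad b=P^\perp r=P^\perp\dx f(u_h),
\]
and the nodal quantities
\[
j_i^+=f(u_{h,i}^+)-\hat f_i,\qquad j_i^-=\hat f_i-f(u_{h,i}^-),\qquad
d_i=\int_{u_{h,i}^-}^{u_{h,i}^+}(f(\sigma)-\hat f_i)\,d\sigma\ge0 .
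\]
Integration by parts turns \eqref{scheme} into
\begin{equation}\label{strong}
\int rw+\sum_i(j_i^+w_i^++j_i^-w_i^-)+\tau\int bf'(u_h)\dx w=0 .
\end{equation}
Taking $w=u_h$ gives the entropy balance
\[
\frac12\frac d{dt}\|u_h\|^2+\tau\|b\|^2+\sum_id_i=0 .
\]
Since \eqref{scheme} is a locally Lipschitz system of ordinary differential equations, it therefore has a unique global solution.

\begin{remark}\label{line}
Let $w$ be an exponentially decaying piecewise polynomial of degree at most $k$ on $\R$, continuous if the elements are. Then $\sum_nw(\cdot+n)\in V_h$. Hence \eqref{strong} and $\int bw=0$ hold for this $w$, with integrals and sums taken over $\R$. From now on, integrals without a stated domain are over $\R$.
\end{remark}

\section{Numerical analysis of the integrated problem}\label{sec3}

We first compare the primitive of $u_h$ with the semigroup $S_t$. Throughout this section $T>0$ is arbitrary, all times at which $u_h$ is evaluated lie in $[0,T]$, and
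\[
B=1+\|u_h(0)\|_\infty,\qquad M\ge1+\max_{0\le t\le T}\|u_h(t)\|_\infty .
\]
At this stage $M$ may depend on $h$ and $T$, so we track it explicitly. We have
\begin{equation}\label{basic}
\tau\|f'(u_h)\|_\infty\lesssim h,\qquad h/M\lesssim\tau\lesssim h,\qquad |j_i^\pm|^2\lesssim Md_i .
\end{equation}
For the last bound, note that by \eqref{flux} $d_i$ is the integral of $|f-\hat f_i|$ over an interval of length $|[u_h]_i|$. This function has a Lipschitz constant $L\le CM$, where $L$ can be chosen so that its endpoint values satisfy $|j_i^\pm|\le L|[u_h]_i|$. Hence $d_i\ge|j_i^\pm|^2/(2L)$.

\subsection{Control of the residual}

Let $U_h(\cdot,t)$ be a primitive of $u_h(\cdot,t)$, continuously differentiable in $t$, and set
\[
g=\dt U_h+f(u_h).
\]
Then $\dx g=r$ in each cell. Testing \eqref{scheme} with a piecewise linear hat function shows that $g-\tau bf'(u_h)$ has the same mean on any two adjacent cells. We add a function of $t$ to $U_h$ so that these means vanish. Poincar\'e's inequality and \eqref{basic} then give
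\begin{equation}\label{gloc}
\|g\|_K\lesssim h(\|r\|_K+\|b\|_K).
\end{equation}
In the same way $U_h(0)-U_0$ has equal cell means, because $Pu_0-u_0$ is orthogonal to the hat functions. We choose the remaining additive constant so that these vanish too.

A \emph{weight} is a positive, exponentially decaying Lipschitz function $\Phi$ on $\R$ such that $h|\dx\Phi|\le\kappa\Phi$. Here $\kappa\le1$ is a small constant, which will be fixed in Lemma~\ref{ric}. The values of a weight on one cell are comparable. We write
\[
\|w\|_\Phi^2=\int\Phi w^2,\qquad D_\Phi=\tau\|b\|_\Phi^2+\sum_i\Phi(x_i)d_i .
\]

\begin{lemma}\label{res}
If $\kappa$ is small enough, then every weight satisfies
\begin{equation}\label{resest}
h^2\|r\|_\Phi^2+h^2\|b\|_\Phi^2+\|g\|_\Phi^2\lesssim hMD_\Phi .
\end{equation}
Moreover,
\begin{equation}\label{init}
\|u_h(0)\|_\infty\lesssim\|u_0\|_\infty,\qquad\|U_h(0)-U_0\|_\infty\lesssim h\|u_0\|_\infty .
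\end{equation}
\end{lemma}

\begin{proof}
Let $z\in V_h$ and $w=I_h(\Phi z)$. By \eqref{I2}, for small $\kappa$,
\begin{equation}\label{test}
\int zw\ge\tfrac12\|z\|_\Phi^2,\qquad |w|+h|\dx w|\lesssim\Phi|z|_K\quad\text{on }K .
\end{equation}
Take $z=Pr=r-b$, so that $\int rw=\int zw$. Then \eqref{strong}, \eqref{basic} and \eqref{test} give
\[
\|z\|_\Phi^2\lesssim\Big(\frac Mh\sum_i\Phi(x_i)d_i\Big)^{1/2}\|z\|_\Phi+\|b\|_\Phi\|z\|_\Phi .
\]
Since $h^2\lesssim hM\tau$, this and \eqref{gloc} prove \eqref{resest}.

Next take $z=Pu_0$ and $\Phi=\exp(-\kappa_0|x-x_0|/h)$, with $\kappa_0$ a fixed number for which \eqref{test} holds. From $\int zw=\int u_0w$ we get $\|z\|_\Phi\lesssim\|u_0\|_\Phi\lesssim h^{1/2}\|u_0\|_\infty$. As $x_0$ is arbitrary, the first bound in \eqref{init} follows. The second follows from the first and the vanishing of the cell means.
\end{proof}

\subsection{The weighted entropy estimate}

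Let $v$ be a Lipschitz solution of the conservation law, and put
\[
e=u_h-v,\qquad F=f(u_h)-f(v)-f'(v)e,\qquad q=\int_v^{u_h}(\sigma-v)f'(\sigma)\,d\sigma .
\]
Then $0\le F\le c_1e^2/2$. Direct differentiation in the cells, and integration by parts in $\sigma$ at the nodes, give
\[
\dt\frac{e^2}2+\dx q=er-F\dx v,\qquad [q]_i=j_i^+e_i^++j_i^-e_i^--d_i .
\]
We multiply by a weight $\Phi$, integrate, and use \eqref{strong} with the test function $I_hw$, where $w=\Phi e$. Since $w$ and $I_hw$ have the same nodal values, the result is
\begin{equation}\label{ent}
\int\Phi\,\dt\frac{e^2}2-\int q\,\dx\Phi+\int\Phi F\dx v+\sum_i\Phi(x_i)d_i=\mathcal R,
\end{equation}
where
\[
\mathcal R=\int r(w-I_hw)-\tau\int bf'(u_h)\dx I_hw .
\]

For $v$ we choose a compression wave that focuses at a point $(x_*,t_*)$. For $s=t_*-t>0$, let
\[
\zeta(x,t)=\min_{|p|\le2M}\{p(x-x_*)+sf(p)\},\qquad v=\dx\zeta .
\]
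The minimum is attained at $p=v$, and so $\dt\zeta+f(v)=0$. On an interval of length at most $4c_1Ms$, which we call the \emph{fan}, we have $f'(v)=(x_*-x)/s$, and therefore
\begin{equation}\label{fan}
\dx f'(v)=-\frac1s,\qquad\frac1{c_1s}\le-\dx v\le\frac1{c_0s}.
\end{equation}
To the left of the fan $v=2M$, and to the right $v=-2M$.

Set $Z=U_h-\zeta$, so that $\dx Z=e$ and $|e|\le3M$. Outside the fan, $Z$ grows away from the fan with slope at least $M$. Also $-\zeta\le sf^*((x_*-x)/s)$, with equality in the fan. These two facts imply
\begin{equation}\label{minZ}
\min_xZ(x,t)=(S_sU_h(t))(x_*).
\end{equation}
For $\eps\ge\eps_0:=3hM/\kappa$, the function
\[
\Phi=\exp(-Z/\eps)
\]
is a weight. We define
\[
N=\int\Phi,\qquad\av\psi=\frac1N\int\Phi\psi,\qquad m=\av{e^2},\qquad D=\frac{D_\Phi}N .
\]
These are functions of $t<t_*$, and $N$ and $m$ are locally Lipschitz. From
\begin{equation}\label{dPhi}
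\dx\Phi=-\frac{\Phi e}\eps,\qquad\dt\Phi=\frac\Phi\eps\big(f(u_h)-f(v)-g\big)
\end{equation}
and one integration by parts, we obtain
\begin{equation}\label{dN}
\frac{N'}N=\frac{\av{F-g}}\eps+\av{\dx f'(v)} .
\end{equation}

\begin{lemma}\label{ric}
The constant $\kappa$ can be fixed so that, for some constant $\gamma>0$, all $(x_*,t_*)$ and all $\eps\ge\eps_0$,
\begin{equation}\label{riccati}
m'+\gamma\Big(\frac{m^2}\eps+D\Big)\lesssim\frac\eps{s^2}\qquad\text{for a.e. }t .
\end{equation}
Consequently, with $\delta=\eps/M^2$ and for $0\le t_0\le t<t_*$,
\begin{equation}\label{mbound}
m(t)\lesssim\frac\eps s+\min\Big\{\frac\eps{t-t_0+\delta},\,B^2\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Until $\kappa$ is fixed in Step 3, all constants are independent of it.

\emph{Step 1: the quartic term.} Integration by parts in $\sigma$ gives Tartar's inequality
\[
eq-\frac{e^2}2\big(f(u_h)-f(v)\big)=\frac e2\int_0^e\sigma(e-\sigma)f''(v+\sigma)\,d\sigma\ge\frac{c_0}{12}e^4 .
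\]
Together with \eqref{ent}, \eqref{dPhi} and \eqref{fan}, it yields
\begin{equation}\label{s1}
\frac1{2N}\frac d{dt}\int\Phi e^2\le-\frac{c_0\av{e^4}}{12\eps}+\frac{\av{|g|e^2}}{2\eps}+\frac{Cm}s
+\frac1N\Big(\mathcal R-\sum_i\Phi(x_i)d_i\Big).
\end{equation}

\emph{Step 2: the term $\mathcal R$.} Let $v_K$ be a value of $v$ on $K$, and put $o_K=|v-v_K|_K$. Then $o_K\lesssim\min\{M,h/s\}$. Since $|e|\le3M$ and $hM\le\eps$, we have
\begin{equation}\label{osc}
|e|_Ko_K+o_K^2\lesssim\eps/s .
\end{equation}
Let $a$ be the piecewise constant function equal to $|e|_K^2/\eps+1/s$ on $K$. By \eqref{dPhi} and \eqref{osc}, on $K$,
\begin{equation}\label{star}
|\dx\Phi|_K\,|u_h-v_K|_K\lesssim\Phi a,\qquad|\dx(\Phi(v-v_K))|_K\lesssim\Phi/s .
\end{equation}
Write $w=\Phi(u_h-v_K)-\Phi(v-v_K)$. Apply \eqref{I2} to the first term and \eqref{I1} to the second. As $\dx w-\Phi\dx u_h=e\,\dx\Phi-\Phi\dx v$, we obtain
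\[
|w-I_hw|+h|\dx I_hw-\Phi\dx u_h|\lesssim h\Phi a .
\]
Using $\tau|f'(u_h)|\lesssim h$, we conclude that
\[
\mathcal R\le-\tau\int\Phi b\,\dx f(u_h)+Ch(\|r\|_\Phi+\|b\|_\Phi)\|a\|_\Phi .
\]
Now $\dx f(u_h)=b+y$ with $y\in V_h$, and $b$ is orthogonal to $I_h(\Phi y)$. Hence
\[
\int\Phi b\,\dx f(u_h)=\|b\|_\Phi^2+\int b\,\big(\Phi y-I_h(\Phi y)\big).
\]
From $y=f'(u_h)\dx u_h-b$ and inverse inequalities,
\[
\tau|y|_K\lesssim|u_h-v_K|_K+\tau h^{-1/2}\|b\|_K .
\]
By \eqref{I2}, \eqref{star} and $h|\dx\Phi|\le\kappa\Phi$, it follows that
\[
\tau|\Phi y-I_h(\Phi y)|\lesssim h\Phi a+\kappa\tau\Phi h^{-1/2}\|b\|_K\quad\text{on }K .
\]
Therefore
\[
\mathcal R\le-(1-C\kappa)\tau\|b\|_\Phi^2+Ch(\|r\|_\Phi+\|b\|_\Phi)\|a\|_\Phi .
\]
Since $u_h-v_K$ is a polynomial, $|e|_K^4\lesssim h^{-1}\int_Ke^4+o_K^4$. By \eqref{osc}, this gives $\av{a^2}\lesssim\av{e^4}/\eps^2+1/s^2$. Lemma~\ref{res} and $hM\le\kappa\eps$ now yield
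\begin{equation}\label{s2}
\frac1N\Big(\mathcal R-\sum_i\Phi(x_i)d_i\Big)\le-D+C\kappa^{1/2}\Big(D+\frac{\av{e^4}}\eps+\frac\eps{s^2}\Big).
\end{equation}

\emph{Step 3: normalization.} We have $m'=N^{-1}\frac d{dt}\int\Phi e^2-mN'/N$. By \eqref{dN} and $F\ge0$,
\[
-N'/N\le\av{|g|}/\eps+1/s .
\]
Lemma~\ref{res} gives $\av{g^2}\lesssim\kappa\eps D$, and $m^2\le\av{e^4}$. Hence
\[
\frac{\av{|g|e^2}+m\av{|g|}}\eps\lesssim\kappa^{1/2}\Big(D+\frac{\av{e^4}}\eps\Big),\qquad
\frac ms\le\kappa^{1/2}\frac{\av{e^4}}\eps+\kappa^{-1/2}\frac\eps{s^2}.
\]
We insert these bounds and \eqref{s2} in \eqref{s1}. Fixing $\kappa$ small enough gives \eqref{riccati}.

\emph{Step 4: the bounds on $m$.} We have $m(t_0)\le9M^2=9\eps/\delta$. For a large constant $C_1$, the function $C_1\eps\big((t-t_0+\delta)^{-1}+s^{-1}\big)$ is a supersolution of $m'+\gamma m^2/\eps=C\eps/s^2$. This proves the first alternative in \eqref{mbound}.

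For the second, \eqref{dPhi} gives $\av{ev}=\eps\av{\dx v}$. At $t=0$, therefore,
\[
m=\av{eu_h}-\av{ev}\le Bm^{1/2}+\eps/(c_0t_*),
\]
and so $m(0)\lesssim B^2+\eps/t_*$. It remains to integrate $m'\lesssim\eps/s^2$.
\end{proof}

\subsection{Comparison with the exact semigroup}

\begin{theorem}\label{cmp}
For $0\le t_0\le t_1\le T$,
\[
\|U_h(t_1)-S_{t_1-t_0}U_h(t_0)\|_\infty\lesssim hM\log\Big(2+\frac{M(t_1-t_0)}h\Big).
\]
\end{theorem}

\begin{proof}
Take $\eps=\eps_0$, $\delta=\eps/M^2$, $t_*=t_1+\delta$ and any $x_*$. On $[t_0,t_1]$ put $\rho(t)=\min\{t-t_0+\delta,s\}$, and let $\mathcal L=\log(2+(t_1-t_0)/\delta)$. Then $|\rho'|\le1$ and $\int_{t_0}^{t_1}dt/\rho\lesssim\mathcal L$. By \eqref{mbound}, $m\lesssim\eps/\rho$. Multiplying \eqref{riccati} by $\rho$ and integrating by parts, we get
\[
\int_{t_0}^{t_1}\rho D\,dt\lesssim\rho(t_0)m(t_0)+\int_{t_0}^{t_1}\Big(m+\frac{\eps\rho}{s^2}\Big)dt\lesssim\eps\mathcal L .
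\]
By \eqref{dN} and Lemma~\ref{res},
\[
\Big|\frac{N'}N\Big|\lesssim\frac m\eps+\Big(\frac D\eps\Big)^{1/2}+\frac1s\lesssim\frac1\rho+\frac{\rho D}\eps .
\]
Thus $|\log N(t_1)-\log N(t_0)|\lesssim\mathcal L$.

The function $Z$ has Lipschitz constant at most $3M$, and it grows with slope at least $M$ outside the fan. Consequently
\[
\frac\eps M\lesssim N\exp\Big(\frac{\min Z}\eps\Big)\lesssim\frac\eps M+Ms=\frac\eps M\Big(1+\frac s\delta\Big).
\]
It follows that $|\min Z(\cdot,t_1)-\min Z(\cdot,t_0)|\lesssim\eps\mathcal L$. Since $x_*$ is arbitrary, \eqref{minZ} gives
\[
\|S_\delta U_h(t_1)-S_\delta S_{t_1-t_0}U_h(t_0)\|_\infty\lesssim\eps\mathcal L .
\]
By \eqref{short}, removing $S_\delta$ from both terms costs at most $C\delta M^2=C\eps$. Finally, $\eps$ is comparable to $hM$ and $\delta$ to $h/M$.
\end{proof}

The next lemma passes from the primitive to the solution. It says that $u_h$ cannot oscillate much where $U_h$ is close to an affine function.

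\begin{lemma}\label{cacc}
Let $\eps\ge\eps_0$, $\ell>0$, $|p|\le M$ and $A\ge1$. Suppose that, at some time $t$ and for some $x_0$,
\begin{equation}\label{flat}
|U_h(x,t)-U_h(x_0,t)-p(x-x_0)|\le A\eps\Big(1+\frac{|x-x_0|^2}{\ell^2}\Big)\qquad\forall x\in\R .
\end{equation}
Then, with a constant that depends also on $A$,
\[
\frac1\ell\int_{x_0-\ell}^{x_0+\ell}|u_h(x,t)-p|^2\,dx\lesssim\frac{\eps^2}{\ell^2}+\min\Big\{\frac\eps t,\,B^2\Big\}.
\]
\end{lemma}

\begin{proof}
The claim is trivial if $\eps/\ell\ge M$, so assume $\eps/M<\ell$. Choose
\[
s=\frac{\ell^2}{4c_1A\eps},\qquad t_*=t+s,\qquad x_*=x_0+sf'(p).
\]
Then $x_0$ lies in the fan and $v(x_0,t)=p$. For $x$ in the fan, \eqref{fan} gives $\int_{x_0}^x(p-v)\ge2A\eps|x-x_0|^2/\ell^2$. By \eqref{flat},
\[
Z(x)-Z(x_0)\ge A\eps\big(|x-x_0|^2/\ell^2-1\big)\quad\text{in the fan}.
\]
Outside the fan $Z$ grows with slope at least $M>\eps/\ell$. Hence $N\lesssim\ell\,\Phi(x_0)$.

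For $|x-x_0|\le\ell$ we have $|v-p|\le\ell/(c_0s)\lesssim\eps/\ell$. By \eqref{flat} again, $Z(x)-Z(x_0)\lesssim\eps$ there, and so $\Phi(x)/N\gtrsim1/\ell$. The left-hand side of the claim is therefore at most $C(m(t)+\eps^2/\ell^2)$. We conclude by \eqref{mbound} with $t_0=0$.
\end{proof}

\section{Numerical analysis of the conservation law}

\subsection{The uniform bound}

The estimates above involve the unknown bound $M$. Because the time enters Theorem~\ref{cmp} only through a logarithm, they can be used to bound $M$ itself.

\begin{theorem}\label{bdd}
The solution of \eqref{scheme} satisfies
\[
\sup_{t\ge0}\|u_h(t)\|_\infty\lesssim1+\|u_0\|_\infty .
\]
\end{theorem}

\begin{proof}
Fix $T$ and take $M=1+\max_{[0,T]}\|u_h\|_\infty$.

\emph{Step 1: a property of $S_\theta$.} Let $W$ be Lipschitz, with $|W(x+L)-W(x)|\le\omega L$ for all $x$ and one fixed $L>0$. We claim that
\begin{equation}\label{smooth}
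|\dx S_\theta W|\le\omega+\frac L{2c_0\theta}\quad\text{a.e.}
\end{equation}
Let $y$ be a minimizer at a point of differentiability $x$, and let $p=\dx S_\theta W(x)$. Compare $y$ with the competitors $y\pm L$. Since $(f^*)''\le1/c_0$, we obtain
\[
\pm Lp\le W(y\pm L)-W(y)+\frac{L^2}{2c_0\theta},
\]
which is \eqref{smooth}.

\emph{Step 2: a modulus of continuity for $U_h$.} Let $\lambda\ge2$. For $n\ge0$ put $\lambda_n=2^n\lambda$, $\ell_n=\lambda_nh$, $\theta_n=\lambda_n^2h/M$, and
\[
\omega_n=\max\Big\{B,\ \sup_{x\in\R,\ t\le T}\frac{|U_h(x+\ell_n,t)-U_h(x,t)|}{\ell_n}\Big\}.
\]
If $t\ge\theta_n$, Theorem~\ref{cmp} shows that $U_h(t)$ is within $ChM\log\lambda_n$ of $S_{\theta_n}U_h(t-\theta_n)$. By \eqref{smooth} with $L=\ell_{n+1}$, the latter has Lipschitz constant at most $\omega_{n+1}+CM/\lambda_n$. If $t<\theta_n$, then $U_h(t)$ is within the same distance of $S_tU_h(0)$, whose Lipschitz constant is at most $B$. In both cases we find
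\[
\omega_n\le\omega_{n+1}+CM\frac{\log\lambda_n}{\lambda_n},
\]
and $\omega_{n+1}$ can be replaced by $B$ as soon as $\theta_n>T$. Summing over $n$ gives $\omega_0\le B+CM\lambda^{-1}\log\lambda$. Since $\lambda\ge2$ is arbitrary,
\begin{equation}\label{modulus}
|U_h(x,t)-U_h(y,t)|\le B|x-y|+ChM\log\Big(2+\frac{|x-y|}h\Big).
\end{equation}
For $|x-y|<2h$ this bound follows directly from $|u_h|\le M$.

\emph{Step 3: absorption.} Take $\lambda$ with $\log\lambda\ge3/\kappa$, and set
\[
\ell=\lambda h,\qquad\eps=B\ell+hM\log\lambda\ge\eps_0 .
\]
For $\xi\ge0$ we have $\log(2+\lambda\xi)\le\log\lambda+\xi$. Hence \eqref{modulus} implies \eqref{flat} for all $x_0$ and $t$, with $p=0$ and with $A$ independent of $\lambda$. Taking $x_0\in K$, Lemma~\ref{cacc} and an inverse inequality give
\[
|u_h(t)|_K^2\lesssim\frac1h\int_{x_0-\ell}^{x_0+\ell}u_h^2\lesssim\lambda\Big(B+M\frac{\log\lambda}\lambda\Big)^2 .
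\]
Thus $M\le C\lambda^{1/2}B+CM\lambda^{-1/2}\log\lambda$. We fix $\lambda$ so large that the last term is at most $M/2$. Then $M\lesssim B$, with a constant independent of $T$, and \eqref{init} finishes the proof.
\end{proof}

\subsection{Error estimates for entropy solutions}

\begin{theorem}\label{main}
Let $u_0\in L^\infty(\T)$ and let $u$ be the entropy solution of \eqref{cl}. For all $h\le1$ and $t>0$,
\begin{align}
\|U_h(t)-U(t)\|_\infty&\lesssim h\log\Big(2+\frac th\Big),\label{errU}\\
\|u_h(t)-u(t)\|^2&\lesssim\frac ht\,\log\Big(2+\frac th\Big)\log\Big(2+\frac1h\Big).\label{erru}
\end{align}
The constants depend also on an upper bound for $\|u_0\|_\infty$, but not on $h$ or $t$.
\end{theorem}

\begin{proof}
By Theorem~\ref{bdd}, Section~\ref{sec3} applies for every $T$ with the fixed value $M=C(1+\|u_0\|_\infty)\ge\|u_0\|_\infty$. Estimate \eqref{errU} follows from Theorem~\ref{cmp}, from \eqref{init}, and from the fact that $S_t$ is nonexpansive.

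To prove \eqref{erru}, fix $t$ and put $\eps=C_2h\log(2+t/h)$. Here $C_2$ is so large that $\eps\ge\eps_0$ and $\eps\ge\|U_h(t)-U(t)\|_\infty$. Take the right-continuous representative of $u(\cdot,t)$, and let $\mu$ be its total variation measure on $\T$. Define the continuous periodic function
\[
H(x)=\frac1t+\int_\T\frac{d\mu(y)}{\operatorname{dist}_\T(x,y)+\eps}.
\]
Since $\mu(\T)\le2/(c_0t)$ and $\eps\gtrsim h$,
\begin{equation}\label{H}
\int_\T H\lesssim\frac1t\log\Big(2+\frac1h\Big).
\end{equation}
Bounding an increment of $u$ by the variation on the shorter arc gives
\begin{equation}\label{incr}
|u(x)-u(x_0)|\le(|x-x_0|+\eps)H(x_0)\qquad\forall x,x_0\in\R .
\end{equation}

Call a dyadic interval $I\subset\R$ \emph{good} if $|I|^2\inf_IH\le\eps$. All sufficiently short intervals are good, because $H$ is bounded. No interval longer than $(\eps t)^{1/2}$ is good, because $H\ge1/t$. Hence the maximal good intervals partition $\R$. Let $I$ be one of them, and let $\ell=|I|$. We claim that
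\begin{equation}\label{local}
\int_I|u_h-u|^2\lesssim\frac{\eps^2}\ell .
\end{equation}

If $\ell\le\eps$, this follows from the uniform bounds on $u_h$ and $u$. Otherwise, let $x_0$ minimize $H$ on the closure of $I$, and put $p=u(x_0)$. Since $H(x_0)\le\eps/\ell^2$, \eqref{incr} gives
\[
|u(x)-p|\le\frac\eps{\ell^2}(|x-x_0|+\ell)\qquad\forall x\in\R .
\]
In particular $\int_I|u-p|^2\le4\eps^2/\ell$. Integrating the same bound and using $\|U_h-U\|_\infty\le\eps$, we obtain \eqref{flat} with $A=3$. Moreover $\eps/t\le\eps H(x_0)\le\eps^2/\ell^2$. Lemma~\ref{cacc} therefore gives $\int_I|u_h-p|^2\lesssim\eps^2/\ell$, and \eqref{local} follows.

The dyadic parent of $I$ is not good, so $\eps<4\ell^2\inf_IH$. Hence \eqref{local} implies
\[
\int_I|u_h-u|^2\lesssim\eps\int_IH .
\]
We sum over the maximal good intervals that partition $[0,2^n)$, with $n$ large, and divide by $2^n$. By periodicity, $\|u_h-u\|^2\lesssim\eps\int_\T H$. Together with \eqref{H}, this is \eqref{erru}.
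\end{proof}

\begin{remark}
At a fixed positive time, the $L^1$ error is thus $O(h^{1/2}|\log h|)$. Up to the logarithm, this is Kuznetsov's rate for monotone schemes \cite{Kuz}. By Theorem~\ref{bdd}, the $L^p$ error is $O\big((h|\log h|^2)^{1/p}\big)$ for $2\le p<\infty$.
\end{remark}

\subsection{Error estimates for smooth solutions}

The same scheme has the usual high order of accuracy when the solution is smooth. Estimates of this type are standard (see \cite{ZS} for DG methods), and we include the short proof for completeness.

\begin{theorem}
If $u$ and $f(u)$ belong to $L^\infty(0,T;W^{k+1,\infty}(\T))$, then
\[
\|u_h(t)-u(t)\|\le Ch^{k+1/2}\qquad\text{for }t\le T,
\]
where $C$ depends also on $u$ and $T$.
\end{theorem}

\begin{proof}
Lemma~\ref{res} and \eqref{ent} hold, with the same proofs, for $\Phi=1$ and integrals over $\T$. Take $v=u$, and put $D_1=\tau\|b\|^2+\sum_id_i$. Then
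\[
\frac12\frac d{dt}\|e\|^2+D_1\le C\|e\|^2+(r,I_hu-u)+\tau(b,f'(u_h)\dx I_hu).
\]
By Lemma~\ref{res} and Theorem~\ref{bdd}, the second term on the right is at most $Ch^{k+1/2}D_1^{1/2}$. The third term equals
\[
\tau\big(b,\ (f'(u_h)-f'(u))\dx I_hu+f'(u)\dx(I_hu-u)+P^\perp\dx f(u)\big),
\]
which is at most $Ch^{1/2}D_1^{1/2}(\|e\|+h^k)$. Young's and Gronwall's inequalities give the result.
\end{proof}

\section{Examples}

The three examples below are exact calculations for Burgers' equation. They show the scope of the theorems and their sharpness.

\subsection{Example 1: Linear discontinuous elements}

For discontinuous elements with $k=1$, the function $\dx f(u_h)=u_h\dx u_h$ is linear on each cell. It therefore belongs to $V_h$, and $b=0$. Thus \eqref{scheme} is the classical semi-discrete DG method of \cite{CS,JiS}, with no limiter and no added term. Theorems~\ref{bdd} and~\ref{main} show that this method is uniformly bounded and converges to the entropy solution, for every bounded datum and every flux satisfying \eqref{flux}.

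\subsection{Example 2: Quadratic elements without the subscale term}

Take discontinuous elements with $k=2$, and set $\tau=0$. On the reference cell $[-1,1]$, let $\psi(\xi)=(5\xi^2-3)/2$. This function is even, has mean $-2/3$, and satisfies
\[
\psi(\pm1)=1,\qquad\int_{-1}^1(\psi^2-1)\,d\xi=0 .
\]
Integration by parts gives $\int_{-1}^1(\psi^2)'w\,d\xi=0$ for every quadratic polynomial $w$.

On a uniform mesh with an even number of cells, let $u_0$ be a copy of $\psi$ on each cell of $(0,1/2)$, and let $u_0=1$ on $(1/2,1)$. Then $u_0$ is continuous, belongs to $V_h$, and satisfies $|u_0|\le3/2$. It is a steady state of the DG method for any consistent flux.

The primitive of $u_0$ is within $O(h)$ of the primitive $W$ of the step function with values $-2/3$ and $1$. For small fixed $t$, we have $S_tW-W=-2t/9$ at $x=1/4$ and $S_tW-W=-t/2$ at $x=3/4$. Therefore
\[
\int_{1/4}^{3/4}(u_h-u)(x,t)\,dx\longrightarrow\frac{5t}{18}\qquad\text{as }h\to0 .
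\]
Both estimates of Theorem~\ref{main} thus fail when the subscale term is omitted. The datum here depends on $h$, so the example does not decide whether the plain quadratic DG method converges for each fixed datum.

\subsection{Example 3: A moving shock}

Let $u_0=1$ on $(0,1/2)$ and $u_0=0$ on $(1/2,1)$. For small $t$, the solution has a shock of unit strength that moves with speed $1/2$ between constant states. For a fixed fraction of these times, the shock lies in the middle third of a cell $K$. By scaling and compactness, every polynomial $y$ of degree at most $k$ and every primitive $Y$ of $y$ then satisfy
\[
\|u-y\|_K^2\gtrsim h,\qquad|U-Y|_K\gtrsim h .
\]
Hence no approximation from $V_h$ can improve the powers of $h$ in Theorem~\ref{main}. We do not know whether the logarithms are necessary.

\section{Conclusions}

For convex scalar conservation laws, orthogonal subscale stabilization alone is enough for convergence past shock formation. The projection removes the time derivative from the stabilizing term, so the scheme dissipates the square entropy, and this dissipation controls the full residual locally. From these two properties we obtained a uniform bound and error estimates that are optimal up to logarithms. They hold for continuous and discontinuous elements of any degree, and include the unlimited piecewise linear DG method for Burgers' equation.

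The analysis is restricted to one space dimension, periodic quasi-uniform meshes, exact integration and continuous time. Convexity is essential to the proof, and the computations in \cite{EG} indicate that linear stabilization can select a wrong weak solution when the flux is not convex. The space--time method of \cite{JS}, fully discrete schemes, and plain DG methods of degree two or higher with a fixed datum are not covered.

\begin{thebibliography}{99}\small

\bibitem{JS} C.~Johnson, A.~Szepessy, On the convergence of a finite element method for a nonlinear hyperbolic conservation law, Math. Comp. 49 (1987) 427--444.

\bibitem{JSH} C.~Johnson, A.~Szepessy, P.~Hansbo, On the convergence of shock-capturing streamline diffusion finite element methods for hyperbolic conservation laws, Math. Comp. 54 (1990) 107--129.

\bibitem{JJS} J.~Jaffr\'e, C.~Johnson, A.~Szepessy, Convergence of the discontinuous Galerkin finite element method for hyperbolic conservation laws, Math. Models Methods Appl. Sci. 5 (1995) 367--386.

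\bibitem{Bur} E.~Burman, On nonlinear artificial viscosity, discrete maximum principle and hyperbolic conservation laws, BIT 47 (2007) 715--733.

\bibitem{CG} B.~Cockburn, P.-A.~Gremaud, Error estimates for finite element methods for scalar conservation laws, SIAM J. Numer. Anal. 33 (1996) 522--554.

\bibitem{CS} B.~Cockburn, C.-W.~Shu, TVB Runge--Kutta local projection discontinuous Galerkin finite element method for conservation laws II: General framework, Math. Comp. 52 (1989) 411--435.

\bibitem{JiS} G.-S.~Jiang, C.-W.~Shu, On a cell entropy inequality for discontinuous Galerkin methods, Math. Comp. 62 (1994) 531--538.

\bibitem{Tad} E.~Tadmor, Burgers' equation with vanishing hyper-viscosity, Commun. Math. Sci. 2 (2004) 317--324.

\bibitem{Kuz} N.~N.~Kuznetsov, Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation, USSR Comput. Math. Math. Phys. 16 (1976) 105--119.

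\bibitem{NT} H.~Nessyahu, E.~Tadmor, The convergence rate of approximate solutions for nonlinear scalar conservation laws, SIAM J. Numer. Anal. 29 (1992) 1505--1519.

\bibitem{TBC} \"O.~T\"urk, D.~Boffi, R.~Codina, A stabilized finite element method for the two-field and three-field Stokes eigenvalue problems, arXiv:1602.08602 (2016).

\bibitem{Cod} R.~Codina, Stabilized finite element approximation of transient incompressible flows using orthogonal subscales, Comput. Methods Appl. Mech. Engrg. 191 (2002) 4295--4321.

\bibitem{BBC} C.~Bayona, J.~Baiges, R.~Codina, Variational multiscale approximation of the one-dimensional forced Burgers equation: the role of orthogonal subgrid scales in turbulence modeling, Int. J. Numer. Methods Fluids 86 (2018) 313--328.

\bibitem{Pan} E.~Yu.~Panov, Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy, Math. Notes 55 (1994) 517--525.

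\bibitem{DOW} C.~De~Lellis, F.~Otto, M.~Westdickenberg, Minimal entropy conditions for Burgers equation, Quart. Appl. Math. 62 (2004) 687--700.

\bibitem{Tar} L.~Tartar, Compensated compactness and applications to partial differential equations, in: Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979, pp.~136--212.

\bibitem{GO} L.~Giacomelli, F.~Otto, New bounds for the Kuramoto--Sivashinsky equation, Comm. Pure Appl. Math. 58 (2005) 297--318.

\bibitem{Daf} C.~M.~Dafermos, Hyperbolic Conservation Laws in Continuum Physics, 4th ed., Springer, 2016.

\bibitem{Hop} E.~Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$, Comm. Pure Appl. Math. 3 (1950) 201--230.

\bibitem{NS} J.~A.~Nitsche, A.~H.~Schatz, Interior estimates for Ritz--Galerkin methods, Math. Comp. 28 (1974) 937--958.

\bibitem{Ev} L.~C.~Evans, Partial Differential Equations, 2nd ed., American Mathematical Society, 2010.

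\bibitem{ZS} Q.~Zhang, C.-W.~Shu, Error estimates to smooth solutions of Runge--Kutta discontinuous Galerkin methods for scalar conservation laws, SIAM J. Numer. Anal. 42 (2004) 641--666.

\bibitem{EG} A.~Ern, J.-L.~Guermond, Weighting the edge stabilization, SIAM J. Numer. Anal. 51 (2013) 1655--1677.

\end{thebibliography}
\end{document}
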